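# Asymptotically first-order faceting in the solid-on-solid model of the bcc(111) surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solid-on-solid model of adsorbate-induced faceting is treated rigorously in the thermodynamic limit. For every coupling $-2<K<0$, the {112} phase is exactly frozen up to a positive transition temperature. As $K\to-2$, this temperature vanishes like $4/|\ln(K+2)|$ and the rescaled free energy becomes piecewise linear. The transition is thus first order in this limit: an order parameter jumps from 0 to 1 and a latent heat is absorbed. For negative third-neighbour coupling, a strictly discontinuous faceting transition is proved at fixed couplings. A strict discontinuity at fixed $K\in(-2,0)$ is not proved.

## I. Introduction

A monolayer of Pd or of certain other metals makes W(111) and Mo(111) unstable against the growth of pyramids with {112} faces [1,2]. The pyramids disappear reversibly on heating [1,3].

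Oleksy described this phenomenon by a solid-on-solid (SOS) model [4] and computed its density of states by the Wang–Landau method [5]. For $K=-1$ and linear sizes up to 104, the data indicate a first-order transition at $T\approx1.128$.

The model is equivalent to a triangular Ising antiferromagnet with infinite nearest-neighbour coupling, in which the ratio of third- to second-neighbour coupling is $1/|K|$. Simulations by Smerald, Korshunov and Mila [6] also give first-order transitions. For $K<-2$, Korshunov [7] estimated the entropy of a dilute network of walls, following Villain [8]. He obtained a first-order transition whose temperature vanishes logarithmically at $K=-2$.

Exact results for related interacting dimer models concern continuous transitions out of a frozen phase. They cover the five-vertex model [9] and, recently, weak non-integrable interactions [10]. To our knowledge, the order of the faceting transition has been supported only by simulations and estimates.

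Here we prove that the {112} transition becomes first order as $K\to-2$. The statement has the same form as the first-order transition in the van der Waals limit [11]: the system size is sent to infinity first, and the limiting free energy has a kink.

Section II rewrites the Hamiltonian, and Sec. III bounds the density of states. The frozen phase is established in Sec. IV. The main result is proved in Sec. V. Section VI treats negative third-neighbour coupling.

## II. The SOS model

The columns occupy a triangular lattice with unit vectors $e_1,e_2,e_3$ at $120^\circ$. The height restriction reads $h_{i+e_o}-h_i\in\{1,-2\}$. Up to a constant, the Hamiltonian of Refs. [4,5] charges $K_2$ for second neighbours with $|\Delta h|=3$, and $J_2$ for third neighbours with $|\Delta h|=2$ or $4$. Until Sec. VI we put $J_2=1$, $K=K_2\in(-2,0)$ and $\delta=K+2$.

Erase every bond along which the height drops by 2. This gives a lozenge tiling, the projection of a monotone surface in $\mathbb Z^3$ with coordinates $X_1,X_2,X_3$ [12]. A lozenge has *colour* $o$ if its erased diagonal is parallel to $e_o$. A remaining bond is *creased* if it separates different colours, and *plain* otherwise. There are five kinds of site (compare Ref. [6]).

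| Site | Number | Erased bonds | Creased bonds | Plain bonds |
|---|---|---|---|---|
| star | $n_0$ | 0 | 6 | 0 |
| saddle | $n_1$ | 1 | 3 | 2 |
| ridge | $n_2$ | 2, at $120^\circ$ | 2, collinear | 2 |
| flat | $f$ | 2, opposite | 0 | 4 |
| corner | $n_3$ | 3 | 3, at $120^\circ$ | 0 |

Second neighbours differ by 3 exactly when they straddle a plain bond. There are $n_1+n_2+2f$ such bonds. Third neighbours are charged when the two bonds joining them are both erased or both present. On $N$ sites there are $N+2f$ such pairs. Hence

$$\mathcal H=\text{const}+|K|\,n+\delta f,\qquad n=n_0+n_3. \tag{1}$$

A {112} facet consists of ridge sites, and a {011} facet consists of flat sites.

Stars, saddles and corners are called *defects*. A *crease* is a maximal straight line of creased bonds whose inner sites are ridges. Creases end at defects and never cross.

We work in a lattice triangle $\Delta$ of side $M$ with $N$ sites and free boundary heights. Counting erased bonds gives $n_3=2n_0+n_1+O(M)$. The Boltzmann weight can therefore be replaced by

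$$\omega=x^{n_1+3n_0}w^f,\qquad x=e^{-|K|/T},\quad w=e^{-\delta/T}.$$

The numbers of defects and of creases are at most $C(s+M)$, where $s=n_0+n_1$. Throughout, $C$ denotes an absolute constant, and subscripts indicate any dependence.

Define

$$p(x,w)=\lim_{M\to\infty}\frac1N\ln\sum\omega,\qquad p_0=p(x,1),\qquad u=\frac{\ln(1/w)}{x^2}.$$

The free energy per site, measured from the {112} ground state, is $-Tp$, and $p\ge0$. The limit $M\to\infty$ is always taken first.

Cutting into triangles shows that the limit exists. It also shows that any large region has partition function at most $\exp[(p+o(1))\,\text{area}]$.

Conversely, fix the most probable boundary heights of a triangle and cover the plane by its mirror images, filled independently. The resulting heights are bounded, so they can be levelled near the edge of any large rectangle. The number of atoms can be adjusted in a negligible area. Thus the untilted periodic system of Ref. [5] has the same $p$.

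Take $e_3$ vertical. Let $z(X_1,X_2)$ be the level of the colour-3 lozenge above a unit square, with the axes oriented so that $z$ is nondecreasing. Erased bonds cut each vertical lattice line into *segments*. A segment lies above a vertex surrounded by four levels $a\le b,c\le d$, with $b$ on its left and $c$ on its right. Its sites have levels $a,\dots,d$.

If $a=d$, the segment is a single flat site. Otherwise:

- The sites strictly between $b$ and $c$ are flat.
- If $b\ne c$, the site $b$ is a saddle when $a<b<d$, called a *left tip*. The site $c$ is similarly a *right tip* when $a<c<d$.
- If $b=c$, this site is a star when $a<b<d$. Otherwise it is a saddle, called a *turn*.
- The site $a$ is a corner if $a<\min(b,c)$, and the site $d$ is a corner if $d>\max(b,c)$.
- All other sites are ridges.

A saddle is a turn when its erased bond is vertical. It is a tip for the other two choices of the vertical direction.

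## III. Density of states

### A. Sweeping the surface

**Lemma 1.** Let $\Gamma\supset\partial\Delta$ be a set of sites, and fix the lozenges touching $\Gamma$. Let $U$ be a union of components of $\Delta\setminus\Gamma$, joined to $\Gamma$ by $k$ creased vertical bonds. Let $x\le\eta\le1$ and $x\le y_i\le\frac12$. There is a function $\Theta$ of the filling of $U$ such that

$$\sum_{\text{fillings}}e^{-\Theta}\prod_{\text{tips}}y_i\prod_{\text{turns, stars}}x\prod_{\substack{\text{flat sites of}\\ \text{colour}\ne3}}(1-2y_i^2)\le3^k. \tag{2}$$

In every configuration on $\Delta$,

$$\Theta\le C\left[\eta(s+M)+x^2A/\eta+x|\Gamma|\right], \tag{3}$$

where $A$ is the number of colour-3 lozenges in $U$.

*Proof.* Uncover the vertical lines from left to right, and each line from bottom to top. When a segment is reached, $a,b,d$ are known and only $c$ must be chosen. We assign weights to these choices.

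A *search* moves from $b$ in a prescribed direction. Each site strictly between $a$ and $d$ is either flat, with weight $1-2y_i^2$, or the right tip, with weight $2y_i^2$. The search stops at the tip or at the end of the segment. Its total weight is 1.

If $a<b<d$, we give each direction of search the weight $\frac12$ and the star the weight $x$. The total is $1+x$.

If $b\in\{a,d\}$ and $a<d$, the segment is called a *riser*. We give the search the weight 1 and the turn a weight $q$. The total is $1+q$.

To define $q$, note that two parallel creases arrive at the ends of a riser. Above and below it are runs of $D_+,D_-\ge1$ erased bonds. Put $D=D_++D_-$. At the far end of each run, another crease bounds the colour-3 face. For the upper run take the bond to the left of the line, and for the lower run take the bond to the right. Both are already known. Set

$$q=\begin{cases}\eta/D&\text{if neither is parallel to the riser's creases,}\\ x^2D/\eta&\text{if both are parallel to them,}\\ x&\text{otherwise.}\end{cases}$$

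If one of the runs touches $\Gamma$, set $q=x$ instead.

Now consider a piece of a segment cut off by $\Gamma$. If a bond joining it to $\Gamma$ is plain, that bond lies between $b$ and $c$. The piece is then either determined or found by a search starting at $\Gamma$. If all joining bonds are creased, the three cases $c<b$, $c=b$ and $c>b$ each have total weight at most 1. Turns in such pieces get weight $x$.

Let $\Omega_\to$ be the product of all the weights. Let $\Theta_\to$ be the sum of the numbers $q$, plus $x$ for each uncut segment with $a<b<d$. Summing the choices in reverse order gives

$$\sum\Omega_\to e^{-\Theta_\to}\le3^k.$$

Define $\Omega_\leftarrow$ and $\Theta_\leftarrow$ by uncovering in exactly the opposite order. A tip receives $2y_i^2$ in one sweep and $\frac12$ in the other. A turn sees the same two neighbouring bonds in both sweeps, but its own creases have opposite slopes. Its two weights therefore multiply to $x^2$. The Cauchy–Schwarz inequality gives Eq. (2) with $\Theta=(\Theta_\to+\Theta_\leftarrow)/2$.

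It remains to bound $\sum q$. Follow each riser from line to line. Divide its history into stages during which its own two creases and the two neighbouring creases stay the same. A stage ends at a defect on one of these creases or at $\partial\Delta$. There are thus at most $C(s+M)$ stages.

- In the first case, $D$ is constant while $D_\pm$ change by one per line. A stage lasts at most $D$ lines and contributes at most $\eta$.
- The second case contributes at most $2x^2A/\eta$ in total, since a run borders at most two risers.
- In the third case, one of $D_\pm$ takes each value at most once per stage. Values up to $\eta/x$ contribute at most $\eta$ per stage. For larger values, $x\le x^2D_\pm/\eta$.
- Runs touching $\Gamma$ contribute at most $2x|\Gamma|$.

This proves Eq. (3). ∎

The lemma holds for each of the three choices of the vertical direction.

**Lemma 2.** Let $\xi_i\ge1$, with all $x\xi_i$ below a small absolute constant. For $w\le1$,

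$$\sum\omega\,e^{s}\prod_{\text{saddles, stars}}\xi_i^{2/3}\le\exp\Big(Cx^2\sum_i\xi_i^2+O(M)\Big). \tag{4}$$

In particular, $p_0\le Cx^2$.

*Proof.* Apply Lemma 1 with $\Gamma=\partial\Delta$ and $\eta=1$. Replace $x$ by $Bx$ and take $y_i=Bx\xi_i$. A large constant $B$ absorbs the term $Cs$ in Eq. (3) and supplies the factor $e^s$.

Combine the three vertical directions by Hölder's inequality. Each saddle is a tip twice, which gives $\xi_i^{2/3}$. Each star has a spare factor $x^2$ in $\omega$. ∎

### B. Nearly planar patches

A *patch* $V$ is the part of the surface above a square of side $\ell$ in the $(X_1,X_2)$ plane. Its boundary consists of four staircases, given by $z$ along the sides. We write $|V|$ for its number of sites.

**Lemma 3.** Fix $\alpha>0$ and a small $\varepsilon>0$. Let $x$ be small and $x^{-3/2}\le\ell\le x^{-2}$. Suppose the boundary staircases have $k$ jumps and lie within $C_\alpha\varepsilon\ell$ of a plane with slopes at most $2/\alpha$. The sum $Z_V$ of $x^{n_1+3n_0}$ over all fillings satisfies

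$$\ln Z_V\le(1+C_\alpha\varepsilon)p_0|V|+Ck\ln\frac{e}{\varepsilon x^2\ell}+C_\varepsilon(\ln x)^2. \tag{5}$$

*Proof.* We extend the patch through a collar of width $\varepsilon\ell$ in which its boundary is coarsened.

Divide the side with the largest $X_1$ into $O(1/\varepsilon)$ intervals of length at most $\varepsilon\ell$. In each interval, group the constant runs of the staircase into consecutive pairs. Raise the first run of each pair to the level of the second. Repeat this for $\lceil\log_2\ell\rceil$ rounds, after which each interval is a single run.

Round $r$ has at most $k2^{1-r}$ raising operations. Reserve for it a strip of the collar of width $\lfloor\varepsilon\ell2^{-r/2}/4\rfloor$, with the strips placed in order. Each operation may be performed at any value of $X_1$ in its strip.

An operation adds one rectangular face and at most two saddles. Operations of the same round act on nonadjacent runs, so their positions can be chosen independently. Each therefore contributes at least $x^2$ times the strip width. Summing the logarithms over $r$, the collar has total weight at least

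$$\exp\Big[-Ck\ln\frac{e}{\varepsilon x^2\ell}\Big].$$

Treat the opposite side by lowering runs. Then treat the other two sides of the enlarged rectangle. Each round adds at most one jump to an adjoining side. The final square has $O(1/\varepsilon+\ln\ell)$ boundary jumps, and its boundary remains within $C_\alpha\varepsilon\ell$ of the plane.

Place independently filled copies of this square side by side. Shift successive copies by the rise of the plane plus $C_\alpha\varepsilon\ell$, so that $z$ remains monotone. The seams carry $O(1/\varepsilon+\ln\ell)$ defects per copy, and each copy accounts for at most $(1+C_\alpha\varepsilon)|V|$ sites. The logarithm of the total weight per site cannot exceed $p_0$. This gives Eq. (5). ∎

## IV. Phase diagram

An isolated step on a {112} facet is a sequence of segments with $a=-\infty$ and $d=+\infty$. Summing over $c$ gives its exact weight per segment,

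$$\lambda=x^3+\frac{2x^2}{1-w}.$$

**Theorem 1.** For every $-2<K<0$ there is $T_c\in(0,\infty)$ such that $p=0$ for $T\le T_c$ and $p>0$ for $T>T_c$. At $T_c$,

$$\ln\frac1\lambda\ge\frac{\ln^2(1+x)}{\ln(1/w)}>0. \tag{6}$$

Moreover, there are absolute constants $x_0,C$ such that $p=0$ whenever $x\le x_0$ and $u\ge C$.

Thus the facets disappear while an isolated step still costs a positive free energy.

### A. Instability of the facets

Let $W(a,b,c,d)$ be the product of the factors $x^nw^f$ on a segment. Put $\phi(0)=g=x/(1-w)$ and $\phi(m)=1$ for $m\ge1$. The list in Sec. II and a geometric sum give

$$\sum_cW\,\phi(c-a)\phi(d-c)=S\,\phi(b-a)\phi(d-b). \tag{7}$$

Here $S=w$, $1+x$ or $\lambda$ when zero, one or two of the gaps $b-a$, $d-b$ are positive. For example, if $b=a<d$, the left side is

$$xg+x\sum_{j=0}^{d-a-2}w^j+gw^{d-a-1}=(1+x)g.$$

Dividing the terms of Eq. (7) by their sum defines a Markov step $b\to c$. This use of a transfer matrix is familiar from the stochastic six-vertex model [13].

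Since $W$ is symmetric in $b$ and $c$, the step is reversible with respect to $S\,\phi(b-a)^2\phi(d-b)^2$. At fixed $d-a>0$, a state with one zero gap has $\gamma=g^2(1+x)/\lambda$ times the weight of a state with none. Independent gaps are therefore stationary if their law is

$$\pi(0)=\theta,\qquad\pi(m)=(1-\theta)(1-t)t^{m-1},\qquad\frac t{1-t}=\gamma\,\frac{1-\theta}\theta.$$

Any $\theta\in(0,1)$ is allowed. The mean gap is $\bar m=(1-\theta)[1+\gamma(1-\theta)/\theta]$.

Run this chain on a long ring of gaps for equally many lines. The product of the $W$ equals the transition probability of the history times $\prod S$, up to factors from the first and last lines. By the law of large numbers, and because a segment has on average $1+2\bar m$ sites,

$$p\ge\frac{\theta^2\ln w+2\theta(1-\theta)\ln(1+x)+(1-\theta)^2\ln\lambda}{1+2\bar m}. \tag{8}$$

The numerator is positive for some $\theta$ unless Eq. (6) holds. In particular, $p>0$ at high temperature.

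For $K=-1$ and $T=1.27$, one has $\ln^2(1+x)>0.14$ and $\ln w\ln\lambda<0.125$. Hence $T_c<1.27$, whereas $\lambda=1$ only at $T\approx1.36$.

Now let $x\to0$ at fixed $u>2$, with $\theta=1-\nu x$ and $\nu=1/\ln(u/2)$. Then $\bar m$ stays bounded, and the numerator is $x^2(\nu-u+o(1))$. Since $2.84\ln1.42<1$,

$$\liminf_{x\to0}\,p/x^2>0\qquad\text{at }u=2.84. \tag{9}$$

### B. The frozen phase

We sharpen Lemma 1 for $\Gamma=\partial\Delta$, $\eta=1$ and $y_i=x$.

For each nonvertical direction, cut the lattice lines into aligned *bricks* of $R=\lceil x^{-2}\rceil$ sites, forming a square array. Call a brick *perfect* if all its sites are ridges of a crease running along it. An imperfect brick next to a perfect one contains a defect, or contains $R-1$ flat sites, or meets $\partial\Delta$. The clusters of perfect bricks therefore have total perimeter at most $C(s+x^2f+M)$.

These clusters have no holes. Along a closed chain of perfect bricks, two colours alternate from one lattice line to the next. The heights on the chain thus agree with those of a single {112} facet. They rise at the maximal rate in the direction of the bricks, which forces agreement inside the chain as well. Consequently, at most $C^P$ clusters of perimeter $P$ contain a given brick.

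Modify the sweep as follows. Whenever it completes a perfect brick of a new cluster, let it choose that entire cluster, with weight $(2C)^{-P}$. These weights sum to at most 1, and we include their cost in $\Theta$. No turn is possible on a known perfect brick, so set $q=0$ for a riser whose lower crease is there.

Each crease now carries at most $3R$ risers with $q\ne0$. A run of $D_\pm$ erased bonds contains $D_\pm-1$ flat sites. The estimates in Lemma 1 therefore give

$$\Theta\le C(s+x^2f+M).$$

Replace $x$ by a large constant multiple of $x$, as in Lemma 2. This yields $\sum x^se^{-Cx^2f}\le e^{O(M)}$, so $p=0$ for small $x$ and $u\ge C$.

Both conditions hold at low temperature for every $K$. Since $p$ is continuous and nondecreasing in $T$, Theorem 1 follows. ∎

## V. Scaling of the free energy

**Theorem 2.** Put $u_*(x)=p_0/x^2$. For small $x$ one has $2.84\le u_*(x)\le C$, and

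$$\lim_{x\to0}\ \sup_{u\ge0}\left|\frac p{x^2}-\max\{u_*(x)-u,\,0\}\right|=0. \tag{10}$$

The bound $p\ge\max\{p_0-ux^2,0\}$ is immediate, since $f\le N$. We prove the reverse bound, up to $o(x^2)$, for $2.5\le u\le C$.

The method is to divide the surface into two kinds of region. Nearly planar patches with short creases gain at most $p_0-ux^2$ per site. Regions with long creases gain nothing when they are swept with those creases vertical. The main task is to find a scale at which the division costs little entropy.

Fix a small $\eta$, and choose the following parameters in order:

1. $\alpha=\eta^2$ and a power of two $\Lambda\ge\eta^{-2}$;
2. a power of two $\varepsilon$ with $C_\alpha\varepsilon\le\eta^2$;
3. a large integer $I$, and then a much larger integer $I'$.

Finally let $x\to0$. Let $L_0$ be the largest power of two not exceeding $x^{-2}$. The scales considered are $L_i=2^{-i}L_0$ for $I\le i\le I'$. Boundary terms $O(M)$ are omitted.

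### A. Crowding of defects

By Eq. (4) with $\xi=1$, configurations with $s>Cx^2N$ have total weight at most 1. We discard them.

Take fixed nested grids of lattice triangles with sides $L_i$. Let $Q_i(v)$ be the triangle containing the site $v$, and define

$$m_v=\max\Big\{1,\ \max_i\frac{s(Q_i(v))}{x^2L_i^2}\Big\}.$$

Let $\xi_v$ be the largest power of two not exceeding $\min\{m_v^{1/4},2^{I'}\}$.

Selecting maximal triangles shows that $m_v>t$ on at most $CN/t$ sites, for $t\ge1$. Thus $\sum_v\xi_v^2\le CN$. The function $\xi$ is constant on the smallest triangles, so it has only $e^{o(x^2N)}$ possible forms. Apply Eq. (4) to each form. After discarding a further set of weight at most 1, we have

$$s\le Cx^2N,\qquad\sum_{\text{saddles, stars}}\ln\xi_v\le Cx^2N. \tag{11}$$

### B. Division of the surface

Consider a scale $L=L_i$ and put $\ell=\varepsilon L$. Shift the nested triangular grids uniformly at random. Independently, shift a grid of planes $X_1=\text{const}$ and $X_2=\text{const}$ with spacing $\ell$.

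A crease is *long* if its length is at least $\Lambda L$, and *short* otherwise. It *spans* a closed triangle if it meets the triangle and continues for $2L$ beyond it in both directions. Creases of different directions cannot span the same triangle, because they would cross.

We classify the triangles as follows.

- A triangle has *type* $o$ if it is spanned by a crease parallel to $e_o$ and meets a long crease parallel to $e_o$.
- It is *regular* if $h$ differs on it from an affine function by at most $\varepsilon^2L$.
- It is *neutral* if it is regular, meets no long crease, and has a fraction at least $\alpha$ of colour-3 lozenges.

In each neutral triangle, select all patches of the $\ell$-grid lying in its interior. They satisfy the assumptions of Lemma 3. They cover the triangle except for a fraction $C_\alpha\varepsilon$.

Let $U_1$ and $U_2$ be the unions of the triangles of types 1 and 2. Let $U_3$ be everything else outside the selected patches. Let $\Gamma$ consist of $\partial\Delta$, the patch boundaries, and the sides separating different $U_o$. These boundary sites are removed from the regions. We have $|\Gamma|\le C_\alpha N/\ell$.

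Two geometric estimates are needed.

First, let $E_r$ be the set of triangles that, for some $o$, meet an $e_o$-crease of length at least $2^rL$ but are spanned by no $e_o$-crease. Here $2^r\ge\Lambda$. Such a triangle lies within a bounded number of places of the end of a maximal run of at least $2^r$ spanned triangles in its row. Hence

$$\text{area}(E_r)\le C2^{-r}N. \tag{12}$$

Second, the height rises at the maximal rate along a crease. On a parallel line within distance $L$, the corresponding height difference is smaller by at most $CL$. That line therefore has at most $CL$ erased bonds alongside the crease.

A stretch of a row of length $\Lambda L$ beside an $e_o$-crease thus contains at most $CL^2$ lozenges of colour $o$. Cover the type-$o$ triangles by such stretches with bounded overlap. They then contain at most $CN/\Lambda$ lozenges of colour $o$ in total.

Let $A_o$ be the number of colour-$o$ lozenges in $U_o$, and let $a_i$ be the area of the irregular triangles. The two estimates and the definition of a neutral triangle give

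$$A_1+A_2+A_3\le C\eta^2N+a_i. \tag{13}$$

### C. Choice of the scale

A *contact* is a point where a crease meets a line or plane to which it is not parallel. The point may be an end of the crease. Let $k_i$ count the contacts of all creases with the triangle sides in $\Gamma$, and the contacts of short creases with the planes of the $\ell$-grid.

We claim that, averaged over the shifts,

$$\sum_{i=I}^{I'}\frac{k_i+x^2a_i}{\ln i}\le C_{\Lambda,\varepsilon}\,x^2N. \tag{14}$$

The constant is independent of $I$ and $I'$.

*Irregular triangles.* Let $G_i$ be the average of $\nabla h$ over the triangles of scale $L_i$. By compactness of Lipschitz functions, there are $j$ and $c_\varepsilon>0$, depending only on $\varepsilon$, such that every irregular triangle satisfies

$$\int|G_{i+j}-G_i|^2\ge c_\varepsilon L_i^2.$$

The differences $G_{i+1}-G_i$ are orthogonal, and $\nabla h$ is bounded. Therefore $\sum_ia_i\le C_\varepsilon N$.

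*Short creases.* A crease of length $l$ has on average at most $Cl/(\varepsilon L_i)$ contacts. The sum over the scales at which it is short is at most $C\Lambda/\varepsilon$. By Eq. (11), there are at most $Cx^2N$ creases.

*Long creases.* Consider an $e_o$-crease of length between $2^rL$ and $2^{r+1}L$ that has a contact with $\Gamma$. One of the two adjoining triangles is not of type $o$. That triangle belongs to $E_r$ and lies within $CL$ of an end of the crease. In particular, the crease has at most $C$ contacts.

For a fixed crease, the scales with $0\le r\le8\log_2i$ have $\sum1/\ln i\le C$. Their contribution to Eq. (14) is at most $Cx^2N$. It remains to treat $r>8\log_2i$.

Associate a saddle or star with every crease end, independently of the scale. If the end is itself a saddle or star, use that site. If it is a corner, use the other end of the corner's shortest crease. That end is not a corner, since a face cannot have two successive angles of $120^\circ$. Each saddle or star is used a bounded number of times.

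A triangle contains at most two corners whose three creases all exceed $3L$. Indeed, there are two orientations of a corner, and two such corners with the same orientation would have intersecting creases. These exceptions number $O(N/L^2)=o(x^2N)$. For every other end under consideration, the associated site $v$ lies within $CL$ of $E_r$.

Consider the triangles of the fixed grid within this distance of $E_r$. By Eq. (12), those with $s(Q)\le2^{r/2}x^2L^2$ contain at most $C2^{-r/2}x^2N$ saddles and stars. The sum over $r>8\log_2i$ is at most $Ci^{-4}x^2N$, which is summable in $i$.

In the remaining triangles, $m_v\ge2^{r/2}$. For a given crease, different scales give different values of $r$. A given crease end therefore falls into this case at no more than $8(1+\log_2\xi_v)$ scales. Equation (11) bounds the total by $Cx^2N$. This proves Eq. (14).

The series $\sum1/(i\ln i)$ diverges. If $I'$ is large enough, every retained configuration therefore admits a scale and shifts with

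$$k_i+x^2a_i\le\eta x^2N/i. \tag{15}$$

### D. Summation

The number of choices of scale and shifts is independent of $N$, so we fix them. The triangle types and the patch positions have entropy $O(N\ell^{-2}\ln L)=o(x^2N)$.

Next specify $\Gamma$ and the lozenges touching it. Along $\Gamma$, the local pattern repeats except at contacts and at the ends of sides. Here we use that every defect has creases in all three directions, and that only short creases meet the patches. By Eq. (15), the entropy of these data is at most

$$C\,\frac{\eta x^2N}i\,\ln\frac{C_\alpha\,i\,2^i}{\varepsilon\eta}+o(x^2N)\le C\eta x^2N,$$

provided $I$ is large.

Given these data, sum over the regions separately. Sites on $\Gamma$ have weight at most 1.

In $U_o$, use Lemma 1 with $e_o$ vertical and $y_i=x$. Since $u\ge2.5$, we have $w\le1-2x^2$, so the weight in Eq. (2) dominates $\omega e^{-\Theta}$. Equations (3), (11), (13) and (15) bound the sum of the three functions $\Theta$ by $C\eta x^2N$, for $I\ge1/\eta$. The factors $3^k$ obey the same exponential bound. The three regions together thus contribute at most $e^{C\eta x^2N}$.

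Let $N'$ be the number of sites in the patches. Every nonflat site there lies on a short crease. The number of such sites is at most

$$Cx^2N\cdot\Lambda L\le C\Lambda2^{-I}N\le\eta N.$$

The factors $w$ in the patches therefore give at most $\exp[-ux^2(N'-\eta N)]$.

Apply Lemma 3 to the remaining weights. The boundary jumps number at most $Ck_i$ in total, and $\ln(e/\varepsilon x^2\ell)\le Ci$ for large $I$. The patches contribute at most

$$\exp\left[(p_0-ux^2)N'+C\eta x^2N\right].$$

Since $0\le N'\le N$ and $\eta$ is arbitrary,

$$p\le\max\{p_0-ux^2,0\}+o(x^2)$$

uniformly for $2.5\le u\le C$.

Together with Eq. (9), this gives $u_*\ge2.84$ for small $x$. The range $u<2.5$ follows from $p(u)\le p(2.5)+(2.5-u)x^2$, with $x$ held fixed. The range $u\ge C$ follows from Theorem 1. This completes the proof of Theorem 2. ∎

### E. Transition temperature and latent heat

Let $T_*$ be the unique solution of $\delta/T=p(e^{-|K|/T},1)$. Let $\mathcal E$ be the energy per site above the ground state.

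**Corollary.** As $\delta\to0$, one has $0\le T_*-T_c\le CT_*^2$ and

$$\frac4{T_c}=\ln\frac1\delta-\ln\ln\frac1\delta+O(1). \tag{16}$$

There is $c_0>0$ such that, for every fixed $\tau\in(0,1]$,

$$\begin{aligned}T=T_*-\tau T_*^2:&\qquad\langle f\rangle/N\to0,&&\mathcal E=o(\delta/T_*),\\ T=T_*+\tau T_*^2:&\qquad\langle f\rangle/N\to1,&&\mathcal E\ge c_0\,\delta/T_*.\end{aligned} \tag{17}$$

*Proof.* The bound $p\ge p_0-\delta/T$ gives $T_c\le T_*$. By Theorems 1 and 2, at both temperatures $u=\delta e^{2|K|/T}/T$ lies between two positive constants. This proves Eq. (16) and the bound on $T_*-T_c$.

The function $p_0$ is convex in $\ln x$ and lies between $2.84x^2$ and $Cx^2$. Its one-sided derivatives with respect to $\ln x$ are therefore also of order $x^2$.

At $T_*\pm\tau T_*^2$, the variable $\ln x$ has changed by $\pm(2+o(1))\tau$. The quantity $\delta/T$ has changed only by a factor $1+o(1)$. Hence $u_*-u$ has the sign $\pm$ and is bounded away from zero.

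The densities of $f$ and $n$ are bounded by difference quotients of the convex function $p$ in $\ln w$ and $\ln x$. By Eq. (10), they are $o(1)$ and $o(x^2)$ on the cold side. On the hot side they are $1-o(1)$ and at least a constant times $x^2$. Equation (17) follows from Eq. (1), since $x^2$ is of order $\delta/T_*$. ∎

The heat $c_0\delta/T_*$ is absorbed however small $\tau$ is chosen. In this interval the {112} facets are replaced by a surface made almost entirely of {011} terraces.

## VI. Planar phase for negative $J_2$

For the other sign of $J_2$, a discontinuity can be proved without a limit in the couplings. Put $J_2=-1$ and $K_2=1-\epsilon$. The counting in Sec. II gives

$$\mathcal H=\text{const}+2\epsilon\,n+(1+\epsilon)(n_1+n_2).$$

For $\epsilon>0$ the ground states are {011} facets.

**Theorem 3.** For every sufficiently small $\epsilon>0$, there is a transition at a temperature of order $1/\ln(1/\epsilon)$. Below it the free energy equals the ground-state energy. At the transition, the energy per site jumps by at least $\epsilon$.

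*Proof.* Consider a neighbourhood without ridges or saddles. If it contains a flat site, flatness propagates along the plain bonds and gives a {011} facet. Otherwise it has no plain bonds, so second neighbours have equal heights and the surface is the planar (111) face. At $\epsilon=0$ there are thus six periodic ground states, three of each kind, and the Peierls condition holds.

Put $\mu=2\epsilon/T$ and hold $(1+\epsilon)/T$ fixed. We use the following form of Pirogov–Sinai theory [14,15]. For small $T$ and $|\mu|\le1$, the Peierls condition implies $p=\max_q\varphi_q(\mu)$, where $q$ runs over the ground states. Each $\varphi_q$ is differentiable. It equals minus the reduced energy per site of $q$, plus a cluster expansion in contours with exterior $q$. This expansion and its derivative are $O(e^{-c/T})$ for some $c>0$. Contours forbidden by the height restriction have weight zero.

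A {011} facet has no finite modification, because its heights rise at the maximal rate along lattice lines. Hence

$$p=\max\{0,\varphi\},\qquad\varphi=-\mu+O(e^{-c/T}),\qquad\partial_\mu\varphi=-1+O(e^{-c/T}).$$

Any set of top-layer atoms can be removed from the planar face, at a cost of at most 6 each. Therefore

$$p\ge-2\epsilon/T+\tfrac13\ln(1+e^{-6/T}).$$

It follows that $p>0$ at $1/T=\frac17\ln(1/\epsilon)$, while $p=0$ at $1/T=C\ln(1/\epsilon)$.

Below the intermediate temperature at which $p$ becomes positive, the excess energy vanishes. Just above it, $\langle n\rangle/N=-\partial_\mu\varphi>\frac12$, so the excess energy exceeds $\epsilon$. ∎

## VII. Discussion

The {112} phase is frozen over a nonzero temperature range for every $-2<K<0$, and it loses stability before an isolated step becomes favourable. Near $K=-2$, the free energy is determined to leading order on both sides of the transition by the single function $u_*(x)$. Its kink establishes, in this limit, the first-order character indicated numerically in Refs. [5,6].

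The transition line reaches $T=0$ at $K=-2$, according to Eq. (16). The factor 4 reflects the fact that each flat site on a {112} facet competes with a gain of order $x^2$. Since $p$ vanishes identically below $T_c$, an additional specific-heat peak in that range cannot mark a bulk transition.

The results have two limitations. For fixed $K\in(-2,0)$, we have not excluded a continuous rise within the shrinking interval of Eq. (17). In particular, the latent heat at $K=-1$ remains a numerical result. We also do not prove that the surface is rough immediately above the {112} transition. Logarithmic height fluctuations are known rigorously for weak dimer interactions [16], which correspond to high temperature here.

For $J_2<0$, the same Hamiltonian has a strictly first-order transition from {011} facets to a planar (111) phase.
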